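\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\def\Cox{\hfill \Box}

\begin{document}

\title[Superdiffusive times in translation invariant percolation]{Superdiffusive times for random walk in translation invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple random walk on a stationary random subgraph of $\Z^d$ is known to be at most diffusive in the graph distance along some sequence of times. Ganguly, Lee and Peres asked whether this holds at all times. We show that the answer is no in every dimension $d\geq 3$. We construct an ergodic translation invariant percolation, with a unique infinite cluster, on which the squared displacement is almost surely at least $(\frac{d-1}{6\log 2}-o(1))\,t\log t$ along a deterministic sequence of times. Thus the order of the Varopoulos--Carne bound is attained. The constant is within four percent of optimal: for every translation invariant percolation, the stationary mean square displacement is at most $(\frac{d-1}{4}+o(1))\,t\log t$.
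\end{abstract}

\maketitle

\section{Introduction}

We study how far simple random walk on a percolation cluster in $\Z^d$ can travel when distance is measured inside the cluster. A configuration $\omega$ declares each nearest neighbor edge of $\Z^d$ open or closed, and a \emph{translation invariant percolation} is a probability measure $\Psi$ on configurations that is preserved by all shifts. Let $\dist(x,y)$ be the least number of edges in an open path from $x$ to $y$, and let $\{0\leftrightarrow\infty\}$ be the event that the cluster of the origin is infinite. Given $\omega$, the walk $(X_t)_{t\geq0}$ moves at each step along a uniformly chosen open edge. Its law and expectation when $X_0=x$ are denoted by $\Pf^\omega_x$ and $\E^\omega_x$.

If $\Psi(0\leftrightarrow\infty)>0$, let $\Psi^*$ be obtained by conditioning $\Psi$ on $\{0\leftrightarrow\infty\}$ and reweighting by the degree of the origin. Under $\Psi^*$, the cluster of the origin is a \emph{stationary} random graph: it has the same law seen from $X_1$ as from $X_0$. We write $\E^*$ for the average over both $\Psi^*$ and the walk started at the origin.

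On any subgraph of $\Z^d$, the bound of \citet{Var} and \citet{Car} gives a mean square displacement of order at most $t\log t$, and \citet{BP} showed that this order can occur. An argument of \citet{Kes} removes the logarithm for stationary subgraphs, but it concerns the Euclidean distance, which may be much smaller than $\dist$. A diffusive bound in the graph distance is a hypothesis in the Liouville theorem of \citet{BDKY}, who asked whether it follows from polynomial volume growth for reversible stationary graphs. \citet{GLP} proved that it does along a subsequence. For a stationary graph of annealed polynomial growth and any $\eps>0$, they found a constant $C$ such that
\begin{equation}\label{eq:GLP}
\E^\omega_0\big[\dist(0,X_t)^2\big]\leq Ct\quad\text{with probability at least }1-\eps
\end{equation}
for infinitely many $t$. They also constructed, for any prescribed $f(t)\uparrow\infty$, a stationary graph of polynomial growth on which the mean square displacement reaches $t\log t/f(t)$ along a sequence of times. They left open whether (\ref{eq:GLP}) holds for \emph{all} $t$ when the graph is a stationary random subgraph of $\Z^d$.

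For percolation in the plane the answer is yes. Planar graph metrics have Markov type~2 by \citet{DLP}, and this can be applied to the stationary walk restricted to a large box. Our main result shows that in all higher dimensions the answer is no, and that the full factor $\log t$ can appear.

\begin{theorem}\label{th:main}
For each $d\geq3$ there are an ergodic translation invariant percolation $\Psi$ on $\Z^d$, having almost surely exactly one infinite cluster, and integers $t_1<t_2<\cdots$ such that, for $\Psi$-almost every $\omega$ in $\{0\leftrightarrow\infty\}$,
\[
\liminf_{k\to\infty}\frac{\dist(0,X_{t_k})^2}{t_k\log t_k}\;\geq\;\frac{d-1}{6\log 2}\qquad\Pf_0^\omega\text{-a.s.}
\]
\end{theorem}

By Fatou's lemma, the same lower bound holds with $\E_0^\omega[\dist(0,X_{t_k})^2]$ or $\E^*[\dist(0,X_{t_k})^2]$ in the numerator. Hence, whatever $C$ is, the $\Psi^*$-probability of the inequality in (\ref{eq:GLP}) tends to zero along $(t_k)$. Our second result shows that little room is left for improvement.

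\begin{theorem}\label{th:upper}
For each $d\geq2$ there is a constant $C$ such that every translation invariant percolation on $\Z^d$ with $\Psi(0\leftrightarrow\infty)>0$ satisfies, for all $t\geq2$,
\begin{equation}\label{eq:upper}
\E^*\big[\dist(0,X_t)^2\big]\;\leq\;\frac{d-1}{4}\,t\log t+Ct\sqrt{\log t}
\end{equation}
and
\begin{equation}\label{eq:average}
\sum_{n=1}^t\frac{\E^*[\dist(0,X_n)^2]}{n^2}\;\leq\;C\log t\,.
\end{equation}
\end{theorem}

For $d\geq3$, the supremum over $\Psi$ of $\limsup_t\E^*[\dist(0,X_t)^2]/(t\log t)$ therefore lies between $0.24\,(d-1)$ and $0.25\,(d-1)$. We have not determined its exact value. By (\ref{eq:average}), the times at which the mean square displacement exceeds $\lambda t$ have upper logarithmic density at most $C/\lambda$, so exceptional times are necessarily sparse.

The idea of producing exceptional times with subdivided expanders is due to \citet{GLP}. Two further things are needed here. The expanders must be drawn in $\Z^d$ at all scales while occupying a positive fraction of the lattice. Moreover, the structures at small scales must not slow down the walk at larger ones. We achieve the latter with a function on the graph along which the walk is exactly a simple random walk on $\Z$.

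Section \ref{sect:warm-up} explains this mechanism at a single scale, without reference to the lattice. The percolation is built in Section \ref{sect:construction}, and in Section \ref{sect:times} we choose its parameters and prove Theorem \ref{th:main}. Section \ref{sect:upper}, which can be read on its own, contains the proof of Theorem \ref{th:upper}.

\section{A warm-up at a single scale}\label{sect:warm-up}

Let $F$ be a simple $3$-regular graph on $N$ vertices, and let $L\geq2$ be an integer. Start from the vertex set $V(F)\times\Z$. For every $i\in\Z$ and every ordered pair $(x,x')$ of neighbors in $F$, join $(x,i)$ to $(x',i+1)$ by a path of $L$ edges. A walk on this graph needs about $L^2$ steps to cross a path. For a suitable $F$, it is at distance about $L\log_2N$ from its starting point after $3\log_2N$ crossings. At that moment the ratio of squared distance to time is about $\frac13\log_2N$.

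We will need this conclusion when the paths are replaced by more complicated graphs, so we isolate the properties that matter. A \emph{grading} of a locally finite graph $G$ is a function $h:V(G)\to\Z$ that changes by exactly $1$ along each edge, such that every vertex has equally many \emph{upper} neighbors (with larger $h$) and \emph{lower} neighbors, and at least one of each. Then $h(X_t)$ is a simple random walk on $\Z$, whatever else $G$ looks like.

Call the vertices with $h\in L\Z$ \emph{junctions}. We say that $G$ is of \emph{type} $(F,L)$ if it has a grading for which the junctions can be labeled by vertices of $F$, and the remaining vertices by ordered pairs of neighbors in $F$, so that:
\begin{enumerate}[(i)]
\item adjacent vertices that are not junctions have the same label;
\item a junction labeled $x$ has three upper neighbors, labeled $(x,x')$, and three lower neighbors, labeled $(x',x)$, where $x'$ runs through the neighbors of $x$ in $F$.
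\end{enumerate}
The graph described above is of this type.

\begin{prop}\label{prop:warm-up}
Fix $\eps\in(0,\frac14)$. For every sufficiently large even $N$ there is a connected, non-bipartite, simple $3$-regular graph $F$ on $N$ vertices with the following property. Let $n=\lceil(3+\eps)\log_2N\rceil$. For every $L\geq2$, every graph $G$ of type $(F,L)$ and every starting vertex $v$,
\[
\Pf_v\big[\dist_G(v,X_{nL^2})<(1-3\eps)L\log_2N\big]\;\leq\;2\eps\,.
\]
\end{prop}

A single $F$ gives only one exceptional time scale, so Theorem \ref{th:main} requires an iteration. The proposition is suited to this because its bound does not depend on the structure of $G$ between the junctions. That is where all the earlier stages will be placed.

The proof uses two lemmas. The first is the degree $3$ case of the cutoff theorem of \citet[Theorem 1]{LS}, by which simple random walk on a uniformly random $3$-regular graph has, with high probability, worst-case mixing time $(3+o(1))\log_2N$.

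\begin{lemma}[Lubetzky and Sly]\label{lem:LS}
Fix $\eps>0$. For every sufficiently large even $N$ there is a simple $3$-regular graph on $N$ vertices on which, from every starting vertex, the law of simple random walk after $\lceil(3+\eps)\log_2N\rceil$ steps is within total variation distance $\eps$ of the uniform law.
\end{lemma}

For the second lemma, consider the walk on a graph $G$ of type $(F,L)$. Let $\sigma_0$ be the first time it is at a junction, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $h$ differs by $L$ from $h(X_{\sigma_j})$. Let $Z_j\in V(F)$ be the label of $X_{\sigma_j}$.

\begin{lemma}\label{lem:skeleton}
For every starting vertex the following hold.
\begin{enumerate}[{\rm (a)}]
\item $(Z_j)_{j\geq0}$ is a simple random walk on $F$.
\item $\E[\sigma_0]\leq L^2$, and the increments $\sigma_{j+1}-\sigma_j$ are i.i.d.\ with mean $L^2$ and variance at most $L^4$.
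\item If $\sigma_j\leq t<\sigma_{j+1}$, then $\dist_G(X_0,X_t)\geq L\,(\dist_F(Z_0,Z_j)-2)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:skeleton}.}
From a junction labeled $x$, the walk steps to a vertex labeled $(x,x')$ or $(x',x)$, with $x'$ a uniform neighbor of $x$. By (i), it keeps this label until it next meets a junction. By (ii), that junction is labeled $x$ if $h$ has returned to its previous value, and $x'$ if $h$ has changed by $L$. Since $h(X_t)$ is a simple random walk, the second alternative has probability $1/L$, whichever of the six edges was taken. The strong Markov property now gives (a).

The times $\sigma_j$ are determined by $h(X_t)$. Part (b) follows because the exit time of simple random walk from $(-L,L)$, started at $0$, has mean $L^2$ and variance $\frac23L^2(L^2-1)$, while the expected exit time from $(0,L)$ is at most $L^2/4$.

For (c), subdivide each edge of $F$ into $L$ edges. Map a junction of $G$ to its label, and map a vertex $v$ labeled $(x,x')$ to the point on the edge $xx'$ at distance $h(v)\bmod L$ from $x$. By (i) and (ii) this map preserves adjacency, so it does not increase distances. The images of $X_0$ and $X_t$ are within distance $L$ of $Z_0$ and $Z_j$, respectively, and (c) follows. $\Cox$

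\medskip\noindent{\bf Proof of Proposition \ref{prop:warm-up}.}
Take $F$ from Lemma \ref{lem:LS}. Since $\eps<\frac12$, it is connected and non-bipartite. Put $r=\log_2N$. A ball of radius $(1-\eps)r$ in $F$ has at most $3N^{1-\eps}$ vertices, so Lemma \ref{lem:skeleton}(a) gives
\begin{equation}\label{eq:far}
\Pf_v\big[\dist_F(Z_0,Z_n)\leq(1-\eps)r\big]\leq\eps+3N^{-\eps}.
\end{equation}
Let $t=nL^2$ and $u=\lfloor\eps r\rfloor$. By Lemma \ref{lem:skeleton}(b) and the inequalities of Markov and Chebyshev,
\begin{equation}\label{eq:clock}
\Pf_v[\sigma_{n-u}>t]\leq\frac2u+\frac{4n}{u^2}\,,\qquad
\Pf_v[\sigma_{n+u}\leq t]\leq\frac{n+u}{u^2}\,.
\end{equation}
Both bounds tend to zero as $N\to\infty$, uniformly in $L$, $G$ and $v$. For large $N$, the three events in (\ref{eq:far}) and (\ref{eq:clock}) thus have total probability at most $2\eps$. Outside them, $\sigma_j\leq t<\sigma_{j+1}$ for some $j$ with $|j-n|\leq u$, and Lemma \ref{lem:skeleton}(c) yields
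\[
\dist_G(v,X_t)\geq L\big((1-\eps)r-u-2\big)\geq(1-3\eps)Lr
\]
once $\eps r\geq2$. $\Cox$

\section{The construction in $\Z^d$}\label{sect:construction}

Fix $d\geq3$. The percolation will consist mostly of vertical lines, interrupted by thin horizontal layers in which the lines are permuted and joined. We design these layers in Section \ref{sect:switchboards}, arrange them in a hierarchy in Section \ref{sect:bricks}, and obtain a translation invariant measure in Section \ref{sect:translation}.

\subsection{Switchboards}\label{sect:switchboards}

Write the points of $\Z^d$ as $(y,z)$, with $y\in\Z^{d-1}$ and height $z\in\Z$. The unit vectors are $e_1,\ldots,e_d$, with $e_d$ vertical. For $B\geq1$, set
\[
Q_B=\{0,4,\ldots,4B-4\}^{d-1},\qquad C_B=\{-1,0,\ldots,4B-2\}^{d-1}.
\]
The translates of $C_B$ by $4B\Z^{d-1}$ tile $\Z^{d-1}$. The \emph{terminals} of the box $C_B\times[0,T]$ are the points of $Q_B\times\{0,T\}$. A \emph{block} of width $B$ and height $T$ is a subgraph of this box, without isolated vertices, that meets the bottom and top faces exactly in the terminals and has a single, vertical edge at each terminal. Translates of blocks are also called blocks. Blocks placed side by side are disjoint, and when blocks of equal width are stacked, consecutive ones share only terminals.

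Routing results like the next lemma go back to \citet{KB}; see also \citet{TTKU}. The factorization in its proof is the classical one for switching networks \citep{Ben}.

\begin{lemma}\label{lem:routing}
For every permutation $\pi$ of $Q_B$ there is a block of width $B$ and height $T=(2d-3)(B+2)$ that consists of disjoint paths from $(y,0)$ to $(\pi(y),T)$, $y\in Q_B$, each of length at most $7(2d-3)B$.
\end{lemma}

\noindent{\bf Proof.}
Suppose first that $\pi$ changes only the $i$th coordinate, and pick a horizontal direction $j\neq i$. This is possible because $d\geq3$. If $y_i=4(s-1)$, where $1\leq s\leq B$, the path from $(y,0)$ is as follows. It rises to height $s$, takes the step $e_j$, and runs parallel to $e_i$ until it reaches $(\pi(y)+e_j,s)$. It then takes the step $e_j$ again, rises to height $B+1$, takes two steps $-e_j$, and ends with one step up. Its length is at most $5B+2\leq7B$.

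Paths starting on different lines parallel to $e_i$ are disjoint, since the spacing is $4$ and the offset in direction $e_j$ is $0$, $1$ or $2$. Consider paths starting on the same line. At heights up to $B$, the points with offset $0$ lie above the distinct points $y$, those with offset $1$ lie at the distinct heights $s$, and those with offset $2$ lie above the distinct points $\pi(y)+2e_j$. At larger heights, the $i$th coordinates $\pi(y)_i$ are distinct. So we have a block of height $B+2$.

It remains to write a general $\pi$ as a product of $2d-3$ permutations that each change one coordinate, for then we can stack the corresponding blocks. Write $Q_B=A\times A'$, where $A$ is the first factor, and let $y'$ denote the $A'$-component of $y$. Form a bipartite multigraph on two copies of $A'$, with one edge from $y'$ to $\pi(y)'$ for each $y$. It is $|A|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring $c$ with colors in $A$. Each of the three maps
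\[
y\;\mapsto\;(c(y),y')\;\mapsto\;(c(y),\pi(y)')\;\mapsto\;\pi(y)
\]
is then a permutation of $Q_B$. The first and last change only the first coordinate, and the middle one preserves each slice $\{a\}\times A'$. Induction within the slices gives a factorization along the directions $1,2,\ldots,d-1,\ldots,2,1$. $\Cox$

\medskip
A \emph{spider} is a union of six paths, its \emph{legs}, which share one endpoint, the \emph{center}, and are otherwise disjoint.

\begin{lemma}\label{lem:switchboard}
There is a positive integer $K=K(d)$ with the following property. Let $B$ be divisible by $3$, and let $(I_j)$ and $(O_j)$ be two partitions of $Q_B$ into triples, indexed by the same set. Then there is a block of width $B$ and height $T\leq KB$ that is a disjoint union of spiders, one for each $j$. The $j$th spider has three lower legs ending in $I_j\times\{0\}$ and three upper legs ending in $O_j\times\{T\}$. All lower legs have a common length $\ell^-$, all upper legs have a common length $\ell^+$, and $\ell^-+\ell^+\leq KB$.
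\end{lemma}

We call such a block a \emph{switchboard}.

\medskip\noindent{\bf Proof.}
Partition $Q_B$ into the triples $\{y-4e_1,y,y+4e_1\}$ with $y_1\equiv4\pmod{12}$. For each triple we draw a spider of height $4$ with center $(y,2)$. Two of its legs run vertically to $(y,0)$ and $(y,4)$. For each choice of sign, there is a lower leg made of the straight segments
\[
(y,2)\to(y\pm4e_1,2)\to(y\pm4e_1,0),
\]
and an upper leg made of the straight segments
\begin{align*}
(y,2)&\to(y\pm e_2,2)\to(y\pm e_2,3)\to(y\pm e_2\pm4e_1,3)\\
&\to(y\pm4e_1,3)\to(y\pm4e_1,4),
\end{align*}
with the same sign throughout. These spiders are disjoint and form a block. Adding blocks from Lemma \ref{lem:routing} below and above it, we bring the legs to the prescribed terminals. The height and all leg lengths are $O(B)$.

It remains to equalize the lengths. Every lower leg joins a point of $4\Z^{d-1}\times\{0\}$ to a point of $4\Z^{d-1}\times\{z_0\}$, with $z_0$ fixed. As $\Z^d$ is bipartite, these legs have lengths of the same parity. Let $2P$ be the largest difference between two of the lengths. Add underneath a block of height $2P+1$ in which each path makes one vertical step and then $P$ moves. Each move consists either of the two steps $e_d,e_d$ or of the four steps $e_1,e_d,-e_1,e_d$. The paths are disjoint, and by choosing the number of long moves in each we give all lower legs the same length. Treat the upper legs in the same way. Since $P=O(B)$, the lemma follows. $\Cox$

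\subsection{A hierarchy of bricks}\label{sect:bricks}

The parameters of the construction are integers $m_k\geq2^k$ divisible by $6$, and connected, non-bipartite, simple $3$-regular graphs $F_k$ on
\[
N_k=m_k^{d-1}/3
\]
vertices, for $k\geq1$. Note that $N_k$ is even. The parameters will be chosen in Section \ref{sect:times}. Put
\[
B_0=1,\qquad B_k=m_kB_{k-1},\qquad q_k=2^kKB_k\,.
\]

We define recursively a block of width $B_k$, the \emph{brick of order $k$}. The brick of order $0$ is a single vertical edge. For $k\geq1$, a \emph{cable of order $k$} is a vertical stack of $q_k$ bricks of order $k-1$. Place $m_k^{d-1}=3N_k$ such cables side by side, so that they form a block of width $B_k$. Label them bijectively by the $3N_k$ ordered pairs of neighbors in $F_k$. Within each cable, the terminals on either face are indexed by their positions $y\in Q_{B_{k-1}}$.

The brick of order $k$ consists of these cables with a switchboard on top. The switchboard has one spider for each $x\in V(F_k)$ and each $y\in Q_{B_{k-1}}$. The lower legs of this spider end at position $y$ of the three cables $(x',x)$. Its upper legs end at the top terminals that lie vertically above position $y$ of the three cables $(x,x')$. This prescribes two partitions of $Q_{B_k}$ into triples, so Lemma \ref{lem:switchboard} applies.

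Let $T_k$ and $\ell_k^\pm$ be the height and the leg lengths of this switchboard. Starting from $H_0=L_0=1$, set
\begin{equation}\label{eq:recursion}
H_k=q_kH_{k-1}+T_k,\qquad L_k=q_kL_{k-1}+\ell_k^-+\ell_k^+.
\end{equation}
Then $H_k$ is the height of the brick, and the choice of $q_k$ gives
\begin{equation}\label{eq:thin}
T_k/H_k\leq2^{-k}.
\end{equation}
Let $G_k$ be a bi-infinite vertical stack of bricks of order $k$.

\begin{lemma}\label{lem:bricks}
For every $k\geq1$, the graph $G_k$ is of type $(F_k,L_k)$, and a cable of order $k$ is connected.
\end{lemma}

\noindent{\bf Proof.}
We claim that a brick of order $k$ carries a function $h$ with values in $\{0,\ldots,L_k\}$, equal to $0$ at the bottom terminals and to $L_k$ at the top terminals. It changes by $1$ along each edge, and each vertex other than a terminal has equally many upper and lower neighbors.

This is clear for $k=0$. Given the claim for $k-1$, stack the functions along each cable, adding $L_{k-1}$ for each successive brick. A terminal shared by two bricks then has one upper and one lower neighbor. Let $h$ continue to increase by $1$ per edge along the lower legs up to the centers, and from there along the upper legs. Because the leg lengths are equal, $h$ is well defined and equals $L_k$ at all top terminals. Each center has three upper and three lower neighbors, so the claim holds.

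Stacking once more gives a grading of $G_k$. After subtracting $q_kL_{k-1}+\ell_k^-$, the vertices with $h\in L_k\Z$ are exactly the centers in the switchboards of order $k$. Label the center of the spider indexed by $(x,y)$ with $x$. Every other vertex belongs to a cable of order $k$ or to a leg ending at such a cable, and we give it the label of that cable. Properties (i) and (ii) hold by construction.

For connectedness, we show by induction that any stack of at least two bricks of order $k$ is connected. For $k=0$ the stack is a path. Let $k\geq1$. The cables of order $k$ are connected by the induction hypothesis, since $q_k\geq2$. Consider the cables in the second brick of the stack. Those with the same first component in their labels are joined by a spider of the first brick, and those with the same second component by a spider of the second brick. The labels are the edges of the bipartite double cover of $F_k$, which is connected because $F_k$ is connected and non-bipartite. Hence all these cables lie in one component. Finally, every vertex of the stack is joined to a bottom terminal of the second brick by a path along which $h$ is monotone. $\Cox$

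\subsection{Random translation}\label{sect:translation}

We now translate the hierarchy at random and pass to a limit. The small structures survive because the fraction of space lost at each order is summable, a device also used by \citet{DH}.

Let $\omega_j$ be the periodic configuration obtained by tiling $\Z^d$ with bricks of order $j$, the edges of the bricks being open and all others closed. Let $\Psi_j$ be the law of $\omega_j-U_j$, where $U_j$ is uniform on $C_{B_j}\times\{0,\ldots,H_j-1\}$. Each $\Psi_j$ is translation invariant, and hence so is any subsequential weak limit $\Psi_\infty$. Bounds that are uniform in large $j$ pass to this limit for \emph{local} events, meaning events that depend on finitely many edges.

Say that a site \emph{lies in} a brick or cable if it belongs to the corresponding box with the top face removed. By (\ref{eq:thin}), a uniform site in a brick of order $i$ lies in one of its cables with probability at least $1-2^{-i}$. Given this, it is uniform in a uniformly chosen one of the bricks of order $i-1$ that make up the cables. Consequently, for $j\geq k\geq1$,
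\begin{equation}\label{eq:in-cable}
\Psi_j(\text{the origin lies in a cable of order }k)\;\geq\;\prod_{i\geq k}(1-2^{-i})\;\geq\;1-2^{1-k},
\end{equation}
and given this event, the position of the origin in the cable is uniform. Here and below, bricks and cables refer to the decomposition of the shifted $\omega_j$.

\begin{lemma}\label{lem:cluster}
We have $\Psi_\infty(0\leftrightarrow\infty)>0$. Moreover, $\Psi_\infty$-almost surely, all vertices that have an open edge belong to a single cluster, and this cluster is infinite.
\end{lemma}

\noindent{\bf Proof.}
In $\omega_j$, every vertex with an open edge is the start of open self-avoiding paths of all lengths, as we see by following the grading upwards. For each length this is a local statement, so it holds $\Psi_\infty$-almost surely.

Of the $4^{d-1}$ sites that lie in a brick of order $0$, one has an open edge. The first inequality in (\ref{eq:in-cable}), with $k=1$, therefore gives
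\[
\Psi_\infty(0\leftrightarrow\infty)\geq4^{1-d}\prod_{i\geq1}(1-2^{-i})>0\,.
\]

Fix $u,v\in\Z^d$. All sides of the box of a cable of order $k$ have at least $2^k$ sites. By (\ref{eq:in-cable}), for $j\geq k$ the sites $u$ and $v$ lie in a common cable of order $k$, except with $\Psi_j$-probability at most $C_{u,v}2^{-k}$. If they do, and both have an open edge, then they are vertices of that cable. In that case Lemma \ref{lem:bricks} gives $\dist(u,v)\leq\rho_k$, where $\rho_k$ is the number of edges in the cable. Thus the local event that $u$ and $v$ both have an open edge and $\dist(u,v)>\rho_k$ has $\Psi_\infty$-probability at most $C_{u,v}2^{-k}$. Letting $k\to\infty$ completes the proof. $\Cox$

\section{The exceptional times}\label{sect:times}

Write $\kappa=(d-1)/(6\log2)$ and $t_0=1$. We first choose the parameters so that the walk is fast on each of the graphs $G_k$.

\begin{lemma}\label{lem:parameters}
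The parameters $m_k$ and $F_k$, and integers $t_k>t_{k-1}$, can be chosen so that for every $k\geq1$ we have $m_k\geq t_{k-1}$ and, for every vertex $v$ of $G_k$,
\begin{equation}\label{eq:fast}
\Pf_v\big[\dist_{G_k}(v,X_{t_k})^2<(1-2^{-k})\,\kappa\,t_k\log t_k\big]\;\leq\;2^{-k}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Suppose that all choices of order less than $k$ have been made, and put $\eps=2^{-k-3}$. For a large multiple $m_k$ of $6$, take $F_k$ from Proposition \ref{prop:warm-up} with $N=N_k$. Set
\[
r=\log_2N_k,\qquad n=\lceil(3+\eps)r\rceil,\qquad t_k=nL_k^2\,.
\]
By Lemma \ref{lem:bricks} the proposition applies to $G_k$. So with probability at least $1-2\eps$,
\begin{equation}\label{eq:ratio}
\frac{\dist_{G_k}(v,X_{t_k})^2}{t_k\log t_k}\;\geq\;\frac{(1-3\eps)^2r^2}{n\log t_k}\,.
\end{equation}
By (\ref{eq:recursion}) we have $m_k\leq L_k\leq C_km_k$, where $C_k$ depends only on $d$, $k$ and the earlier choices. Hence, as $m_k\to\infty$,
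\[
\log t_k\sim2\log m_k,\qquad r\sim\frac{(d-1)\log m_k}{\log2}\,.
\]
The right-hand side of (\ref{eq:ratio}) therefore tends to
\[
\frac{(1-3\eps)^2}{3+\eps}\cdot\frac{d-1}{2\log2}\;=\;\frac{(1-3\eps)^2}{1+\eps/3}\,\kappa\;>\;(1-7\eps)\,\kappa\,.
\]
Since $7\eps<2^{-k}$, every sufficiently large $m_k$ has all the required properties. $\Cox$

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.}
Construct $\Psi_\infty$ with the parameters of Lemma \ref{lem:parameters}. Let $A_k$ be the set of configurations $\omega$ in which the origin has an open edge and
\[
\Pf_0^\omega\big[\dist(0,X_{t_k})^2<(1-2^{-k})\,\kappa\,t_k\log t_k\big]>2^{-k}.
\]
This event is local, since it is determined by the ball of radius $t_k+1$ about the origin in the open graph.

Let $j\geq k+1$. Suppose that the origin has an open edge and lies in a cable of order $k+1$. Suppose also that, within this cable, at least $t_k$ bricks of order $k$ are above the brick containing the origin and at least $t_k$ are below it. No open edge leaves the cable through its sides, and $H_k\geq2$. So the ball in question is a translate of a ball in $G_k$, and by (\ref{eq:fast}) the event $A_k$ does not occur. Using (\ref{eq:in-cable}) and $q_{k+1}\geq2^{k+1}m_{k+1}\geq2^{k+1}t_k$, we get
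\[
\Psi_j(A_k)\;\leq\;2^{-k}+\frac{2t_k}{q_{k+1}}\;\leq\;2^{1-k}.
\]
The same bound holds for $\Psi_\infty(A_k)$. By Borel--Cantelli, $\Psi_\infty$-almost every $\omega$ belongs to only finitely many $A_k$. For such an $\omega$ in $\{0\leftrightarrow\infty\}$, a second application of Borel--Cantelli, now under $\Pf_0^\omega$, gives
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\frac{\dist(0,X_{t_k})^2}{t_k\log t_k}\geq\kappa\qquad\Pf_0^\omega\text{-a.s.}
\end{equation}

It remains to obtain ergodicity. Consider the configurations that have at most one infinite cluster and that satisfy (\ref{eq:liminf}) if the origin belongs to it. By Lemma \ref{lem:cluster} and the above, they form a set of full $\Psi_\infty$-measure, and hence of full measure for almost every ergodic component of $\Psi_\infty$. Since $\Psi_\infty(0\leftrightarrow\infty)>0$, we may choose such a component $\Psi$ with $\Psi(0\leftrightarrow\infty)>0$. By ergodicity, an infinite cluster exists $\Psi$-almost surely. $\Cox$

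\section{The upper bound}\label{sect:upper}

Let $\Psi$ be any translation invariant percolation with $\Psi(0\leftrightarrow\infty)>0$. In this section, $C$ denotes constants that depend only on $d$.

We compare the growth of the displacement with the growth of the entropy, as \citet{EK} did for groups. The passage to continuous time and the symmetrization below are due to \citet{Led}, and the way we apply Cauchy--Schwarz is that of \citet{GMM}. We adapt their calculation to the second moment in a random environment, and use it on a window of time during which the entropy can grow by at most about $\frac{d-1}{2}\log t$.

Let $\nu(s)$ be an independent Poisson process of rate $1$, and let $p_s(x,z)=\Pf_x^\omega[X_{\nu(s)}=z]$. Define
\[
M(s)=\E^*\sum_zp_s(0,z)\dist(0,z)^2,\qquad
\Ent(s)=-\E^*\sum_zp_s(0,z)\log p_s(0,z),
\]
where $z$ runs through the cluster of the origin. We need two lemmas.

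\begin{lemma}\label{lem:derivative}
The functions $M$ and $\Ent$ are continuously differentiable on $(0,\infty)$, with $\Ent'\geq0$ and
\[
M'\leq(2\sqrt M+1)\sqrt{\Ent'/2}\,.
\]
\end{lemma}

\begin{lemma}\label{lem:entropy}
For $s\geq1$,
\[
\tfrac12\log s-C\;\leq\;\Ent(s)\;\leq\;d\log\big(1+\sqrt{M(s)}\big)+C\,.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:derivative}.}
If $\dist(x,z)=\rho$, then
\[
e^{-s}\frac{(s/2d)^\rho}{\rho!}\;\leq\;p_s(x,z)\;\leq\;\Pf[\nu(s)\geq\rho],
\]
and at most $(2\rho+1)^d$ vertices are at distance $\rho$ from $x$. All series below therefore converge absolutely, uniformly in $\omega$ and locally uniformly in $s>0$. This justifies differentiating term by term.

Abbreviate
\[
p=p_s(0,z),\qquad\tilde p=p_s(X_1,z),\qquad a=\dist(0,z),\qquad\tilde a=\dist(X_1,z),
\]
and write $\langle\,\cdot\,\rangle$ for $\E^*\sum_z$. For a unit vector $e$, the measure $\Psi^*(d\omega)\Pf_0^\omega[X_1=e]$ is a constant multiple, independent of $e$, of $\Psi$ restricted to the event that the edge $\{0,e\}$ is open and in an infinite cluster. By translation invariance, $(\omega,X_1)$ and $(\omega-X_1,-X_1)$ thus have the same law. So $\langle\,\cdot\,\rangle$ is unchanged when $(p,a)$ and $(\tilde p,\tilde a)$ are interchanged.

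The backward equation reads $\partial_sp=\E_0^\omega[\tilde p-p]$. Together with the symmetry, it gives
\begin{align*}
\Ent'&=-\big\langle(\tilde p-p)\log p\big\rangle=\tfrac12\big\langle(\tilde p-p)(\log\tilde p-\log p)\big\rangle\;\geq\;\Big\langle\frac{(\tilde p-p)^2}{\tilde p+p}\Big\rangle,\\
M'&=\big\langle(\tilde p-p)a^2\big\rangle=\tfrac12\big\langle(\tilde p-p)(a^2-\tilde a^2)\big\rangle\;\leq\;\tfrac12\big\langle|\tilde p-p|\,(a+\tilde a)\big\rangle.
\end{align*}
In the first line we used that the logarithmic mean is at most the arithmetic mean, and in the second that $|a-\tilde a|\leq1$. By symmetry again,
\[
\big\langle(\tilde p+p)(a+\tilde a)^2\big\rangle=2\big\langle p\,(a+\tilde a)^2\big\rangle\leq2\big\langle p\,(2a+1)^2\big\rangle\leq2(2\sqrt M+1)^2.
\]
Cauchy--Schwarz now gives $M'\leq\frac12\sqrt{\Ent'}\cdot\sqrt2\,(2\sqrt M+1)$, as claimed. $\Cox$

\medskip\noindent{\bf Proof of Lemma \ref{lem:entropy}.}
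For the upper bound, put $R=1+\sqrt{M(s)}$. Let $\mu$ be the probability measure on $\Z^d$ proportional to $e^{-|z|_1/R}$, whose normalizing constant is at most $(3R)^d$. Since $|z|_1\leq\dist(0,z)$, nonnegativity of relative entropy gives
\[
\Ent(s)\leq-\E^*\sum_zp_s(0,z)\log\mu(z)\leq d\log(3R)+1\,.
\]

The lower bound is Nash's standard argument. Fix $\omega$ with $0\leftrightarrow\infty$. Let $f(z)=p_s(0,z)/\deg(z)$ and $\psi(s)=\sum_zf(z)^2\deg(z)$. Then $\psi'=-2\mathcal E$, where $\mathcal E$ is the sum of $(f(u)-f(v))^2$ over the edges $\{u,v\}$ of the cluster. Summing the differences of $f^2$ along an infinite self-avoiding path from any vertex, and using Cauchy--Schwarz, we get $\max f^2\leq\sqrt{2\mathcal E\psi}$. Also $\psi\leq\max f$. Hence $\psi'\leq-\psi^3$, so that $\psi(s)\leq(2s)^{-1/2}$. By Jensen's inequality, the entropy of $p_s(0,\cdot)$ is at least $-\log\sum_zp_s(0,z)^2\geq-\log(2d\,\psi(s))$, and the bound follows. $\Cox$

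\medskip\noindent{\bf Proof of Theorem \ref{th:upper}.}
For $\alpha\geq1$, Lemma \ref{lem:derivative} gives
\begin{equation}\label{eq:ode}
\frac{d}{ds}\sqrt{M(s)+\alpha}\;\leq\;(1+\alpha^{-1/2})\sqrt{\Ent'(s)/2}\,.
\end{equation}
Integrating and using Cauchy--Schwarz, we obtain for $1\leq u\leq t$
\begin{equation}\label{eq:window}
\sqrt{M(t)}\;\leq\;\sqrt{M(u)+\alpha}+(1+\alpha^{-1/2})\sqrt{\tfrac t2\big(\Ent(t)-\Ent(u)\big)}\,.
\end{equation}
The trivial bound $M(t)\leq\E[\nu(t)^2]=t^2+t$ and Lemma \ref{lem:entropy} show that $\Ent(t)\leq C\log t$ for $t\geq2$. Then (\ref{eq:window}) with $\alpha=u=1$ gives $M(t)\leq Ct\log t$ for $t\geq2$.

Now let $t$ be large, and take $\alpha=t$ and $u=t/\log t$. The bound just obtained gives $M(u)\leq Ct$. Inserted into Lemma \ref{lem:entropy}, it also gives
\[
\Ent(t)-\Ent(u)\leq\frac{d-1}{2}\log t+C\log\log t\,.
\]
Thus (\ref{eq:window}) becomes
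\[
\sqrt{M(t)}\leq\sqrt{\tfrac{d-1}{4}\,t\log t}+C\sqrt t\,.
\]
For integer $t$ we have $\dist(X_t,X_{\nu(t)})\leq|\nu(t)-t|$, and the right-hand side has second moment $t$. Hence
\[
\E^*\big[\dist(0,X_t)^2\big]^{1/2}\leq\sqrt{M(t)}+\sqrt t\,.
\]
Squaring proves (\ref{eq:upper}) for large $t$, and the remaining values of $t$ are covered by increasing $C$.

For (\ref{eq:average}), take $\alpha=1$ in (\ref{eq:ode}). This gives $\sqrt{M(s)}\leq2+2\int_1^s\sqrt{\Ent'}$ for $s\geq1$. By Hardy's inequality,
\[
\int_1^{t+1}\frac{M(s)}{s^2}\,ds\;\leq\;C+C\int_1^{t+1}\Ent'(s)\,ds\;\leq\;C\log t\,.
\]
For an integer $n\geq1$ and $s\in[n,n+1]$, we have $n^{-2}\leq4s^{-2}$ and
\[
\E^*\big[\dist(0,X_n)^2\big]\leq2M(s)+2\E\big[(\nu(s)-n)^2\big]\leq2M(s)+2(s+1).
\]
Integrating over $s\in[n,n+1]$ and summing over $n\leq t$ yields (\ref{eq:average}). $\Cox$

\end{document}
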